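\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{construction}[definition]{Construction}
\newtheorem{openproblem}[definition]{Open Problem}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\conv}{conv}

\title[Russo--Dye for compact operators]{The Russo--Dye Theorem for Compact Operators Does Not Characterize Hilbert Spaces}
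\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is an open problem whether a Banach space on which every contraction is a norm limit of convex combinations of surjective isometries must be a Hilbert space. We show that the answer is negative if the requirement is restricted to compact contractions, or even to contractions with separable range. In fact, every Banach space is $1$-complemented in a space on which each such contraction lies within $73/\sqrt N$ of a mean of $N^2$ surjective isometries. The problem for arbitrary contractions is not settled here.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a Banach space. The algebra $\calL(X)$ of bounded operators on $X$ is called \emph{unitary} if every contraction $T$ on $X$ satisfies
\begin{equation}\label{eq:RD}
T\in\overline{\conv}\,\{U : U \text{ is a surjective linear isometry of } X\},
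\end{equation}
where the closure is taken in the operator norm. By the Russo--Dye theorem \cite{RD}, this is the case for complex Hilbert spaces. Whether any other complex Banach space has this property is an open question, stated for instance by Becerra Guerrero, Rodr\'iguez-Palacios and Wood \cite{BRW}.

The affirmative results in \cite{BRW,BBKR} assume additional structure. A complex space $X$ with unitary $\calL(X)$ is a Hilbert space if the open unit ball of $X$, $X^*$ or $X^{**}$ has a biholomorphic automorphism that does not extend to a linear isometry \cite{BRW}. It is also a Hilbert space if $\calL(X)$ carries a conjugate-linear algebra involution that inverts all surjective isometries \cite{BBKR}.

\subsection*{The problem for compact operators}

To exploit \eqref{eq:RD} on an abstract space one needs contractions to test it on, and those supplied by the Hahn--Banach theorem have finite rank. This raises the question whether \eqref{eq:RD} for all \emph{compact} contractions already forces $X$ to be a Hilbert space.

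We answer this question in the negative. Our spaces satisfy \eqref{eq:RD} for every contraction with separable range, and the number of isometries needed depends only on the accuracy (Theorem~\ref{thm:main}). They can contain any prescribed Banach space as a $1$-complemented subspace. An arbitrary contraction on them can still be approximated uniformly on any separable subspace, together with its adjoint (Theorem~\ref{thm:all}).

This falls short of the original problem: we do not obtain a non-Hilbert space with unitary $\calL(X)$. What our results show is that an affirmative solution cannot be reached by applying \eqref{eq:RD} to operators with separable range alone.

\subsection*{Dilation and averaging}

Let $P$ be a contractive projection and $T=PTP$. Suppose that $T$ has a dilation $T=PUP$ to a surjective isometry $U$, and that $P$ is close to a mean $M$ of surjective isometries. Then $MUM$ is again such a mean, and
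\begin{equation}\label{eq:idea}
\norm{T-MUM}\le 2\norm{P-M}.
\end{equation}
Both ingredients can be produced by enlarging the space. However, the larger space has new contractions, so the enlargement must be repeated transfinitely often. The main difficulty is to ensure that the errors $\norm{P-M}$ obtained at earlier stages do not increase at all.

\subsection*{Outline of the paper}

Section~\ref{sec:main} states the main results and the extension theorem on which they rest. In Section~\ref{sec:tree} we build an algebraic dilation along a tree, and in Section~\ref{sec:aux} we estimate averages of group elements on it. Section~\ref{sec:ball} constructs the norm and proves the extension theorem. The transfinite iteration is carried out in Section~\ref{sec:iteration}. Section~\ref{sec:outlook} explains where the method stops, and Appendix~\ref{app} recalls two facts about free products.

\subsection*{Related literature}

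Unitary Banach algebras are studied in \cite{HK}. Lusky \cite{Lusky} proved that every separable Banach space is $1$-complemented in a separable almost transitive space; see \cite{CFR} for a survey of such results. Theorem~\ref{thm:main} is of the same kind, with operators in place of vectors. In the opposite direction, Wu \cite{Wu} showed that on an infinite-dimensional almost transitive space that is not a Hilbert space, two distinct surjective isometries never differ by a compact operator.

Several of our ingredients are known. The products of operators along paths in Section~\ref{sec:tree} follow the constructions of Pytlik and Szwarc \cite{PS} and of Bo\.zejko \cite{Boz}. For one contraction and the trivial group they reduce to the formula of the $\ell^1$-dilation in \cite[Construction~1.1]{FG}. The auxiliary norm in Section~\ref{sec:aux} is a variant of James's tree norm \cite{James}. The estimate for means of free generators goes back to Kesten \cite{Kesten} and Haagerup \cite{Haagerup}. Property~(d) of Theorem~\ref{thm:ext} is Phelps's uniqueness of Hahn--Banach extensions \cite{Phelps}.

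\subsection*{Preliminaries}

The scalar field $\K$ is $\mathbb R$ or $\mathbb C$. An \emph{action} of a group $G$ on a Banach space is a homomorphism, not necessarily injective, into the group of surjective linear isometries. We write $gx$ for the action and extend it linearly to the group algebra $\K[G]$. For $a=\sum_g a_g g\in\K[G]$ we put
\[
\kappa(a)=\Big\lVert\sum_g\abs{a_g}\,\lambda(g)\Big\rVert_{\calL(\ell^2(G))},
\]
where $\lambda$ is the left regular representation. The \emph{density} of a normed space is the least cardinality of a dense subset.

\section{The framework and main results}\label{sec:main}

\subsection*{The main results}

Fix an infinite cardinal $\m$. The choice $\m=\aleph_0$ gives the statements announced in the introduction.

\begin{theorem}\label{thm:main}
Every Banach space $Z$ is isometric to a $1$-complemented subspace of a Banach space $X$ with the following property. For every contraction $T\in\calL(X)$ whose range has density at most $\m$, and for every $N\in\N$, there are surjective isometries $U_1,\dots,U_{N^2}$ of $X$ such that
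\[
\Big\lVert T-\frac1{N^2}\sum_{k=1}^{N^2}U_k\Big\rVert\le\frac{73}{\sqrt N}.
\]
\end{theorem}

Compact operators have separable range, so the choice $Z=\ell^1$ gives the next statement.

\begin{corollary}
There is a non-reflexive Banach space on which every compact contraction belongs to the norm closed convex hull of the surjective isometries.
\end{corollary}

More generally, \eqref{eq:RD} for compact contractions implies no non-trivial property that passes to $1$-complemented subspaces. For example, it does not imply the approximation property.

For contractions with large range we prove the following.

\begin{theorem}\label{thm:all}
The space $X$ in Theorem~\ref{thm:main} can be chosen to have the following further property. Let $T\in\calL(X)$ be any contraction, let $E\subseteq X$ and $F\subseteq X^*$ be subspaces of density at most $\m$, and let $N\in\N$. Then there is a mean $C$ of $N^2$ surjective isometries of $X$ such that
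\[
\norm{(T-C)|_E}\le\frac{73}{\sqrt N}\qquad\text{and}\qquad\norm{(T-C)^*|_F}\le\frac{73}{\sqrt N}.
\]
\end{theorem}

\subsection*{The extension theorem}

Both results are obtained by iterating the following one.

\begin{theorem}\label{thm:ext}
Let a group $G$ act on a Banach space $X$, and let $\calT=\{T\in\calL(X):\norm T<1\}$. Let $\Gamma$ be the free product of $G$ with the free group on generators $u_T$, $T\in\calT$. Then there are a Banach space $Y$ with an action of $\Gamma$ and contractions $J\colon X\to Y$ and $Q\colon Y\to X$ with the following properties.
\begin{enumerate}
\item[(a)] $QJ=\Id_X$, and $gJ=Jg$ and $Qg=gQ$ for all $g\in G$.
\item[(b)] $Qu_TJ=T$ for all $T\in\calT$.
\item[(c)] For all $S\in\calL(X)$ and $a\in\K[G]$,
\[
\norm{JSQ+a(\Id_Y-JQ)}\le\max\{\norm S,\,18\,\kappa(a)\}.
\]
\item[(d)] If $f\in Y^*$ and $\norm{f\circ J}=\norm f$, then $f=f\circ JQ$.
\end{enumerate}
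\end{theorem}

By (a), the map $J$ is an isometry onto a $1$-complemented subspace. The essential point is that (c) involves a maximum rather than a sum. This is what stops errors from accumulating.

Throughout Sections~\ref{sec:tree}--\ref{sec:ball} we fix $X$, $G$, $\calT$ and $\Gamma$ as in Theorem~\ref{thm:ext}.

\section{Dilations along a tree}\label{sec:tree}

\subsection*{The tree}

Consider the directed graph with vertex set $\Gamma/G$, base vertex $o=G$ and edge set $\Gamma\times\calT$, in which the edge $(\gamma,T)$ leads from $\gamma u_To$ to $\gamma o$. We call $T$ the \emph{label} of this edge. The underlying undirected graph is a tree by Proposition~\ref{prop:tree}. The group $\Gamma$ acts on it by left multiplication. This action preserves directions and labels, and it is free on edges.

A \emph{branch at} a vertex $b$ is a connected component of the graph that remains after $b$ is deleted. For $v\ne b$ let $H(b,v)$ be the branch at $b$ that contains $v$. The branches at $b$ correspond bijectively to the edges incident to $b$. In particular, $G$ acts freely on the set of branches at $o$.

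\begin{construction}\label{constr:V}
Let $V=\K[\Gamma]\otimes_{\K[G]}X$ be the induced $\Gamma$-module. It is the algebraic direct sum of the spaces
\[
X_{\gamma o}=\{\gamma\otimes x:x\in X\},
\]
one for each vertex. We norm these by $\norm{\gamma\otimes x}=\norm x$, which is well defined since $G$ acts isometrically. Each $\gamma\in\Gamma$ maps $X_v$ isometrically onto $X_{\gamma v}$. We identify $X_o$ with $X$, and we write $y_v\in X_v$ for the components of $y\in V$.

To the edge $(\gamma,T)$ we attach the operator
\[
X_{\gamma u_To}\to X_{\gamma o},\qquad \gamma u_T\otimes x\mapsto\gamma\otimes Tx,
\]
which has norm $\norm T$. For vertices $v,w$ define $\Phi_{vw}\colon X_w\to X_v$ as follows. If there is a directed path from $w$ to $v$, then $\Phi_{vw}$ is the composition of the operators along this path, with $\Phi_{vv}=\Id$. Otherwise $\Phi_{vw}=0$. Finally, let
\[
Q_v\colon V\to X_v,\qquad Q_vy=\sum_w\Phi_{vw}y_w .
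\]
\end{construction}

\subsection*{Elementary properties}

Each $\Phi_{vw}$ is a contraction, and each $Q_v$ is a projection of $V$ onto $X_v$. The definitions give
\begin{equation}\label{eq:equiv}
\gamma Q_v=Q_{\gamma v}\gamma\qquad\text{and}\qquad Q_ou_Tx=Tx
\end{equation}
for $\gamma\in\Gamma$, $T\in\calT$ and $x\in X_o$. For distinct vertices $b,v$ put
\[
\Delta_{b,v}=Q_v-\Phi_{vb}Q_b\colon V\to X_v .
\]

\begin{lemma}\label{lem:local}
If $y\in V$ vanishes on $H(b,v)$, then $\Delta_{b,v}y=0$.
\end{lemma}

\begin{proof}
If $w\notin H(b,v)$, then the geodesic from $w$ to $v$ passes through $b$. It is a directed path if and only if its parts from $w$ to $b$ and from $b$ to $v$ are both directed. Hence $\Phi_{vw}=\Phi_{vb}\Phi_{bw}$. Now sum over $w$.
\end{proof}

\section{Averages of group elements}\label{sec:aux}

\subsection*{An auxiliary norm}

Call a finite family of pairs $(b_i,v_i)$ with $b_i\ne v_i$ \emph{disjoint} if the branches $H(b_i,v_i)$ are pairwise disjoint. For $y\in V$ define
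\begin{equation}\label{eq:aux}
\abs y=\max\Big\{\sup_v\norm{Q_vy},\ \frac12\sup\Big(\sum_i\norm{\Delta_{b_i,v_i}y}^2\Big)^{1/2}\Big\},
\end{equation}
where the second supremum runs over all disjoint families.

\begin{lemma}\label{lem:aux}
Formula \eqref{eq:aux} defines a $\Gamma$-invariant norm on $V$, and $\abs x=\norm x$ for every vertex $w$ and every $x\in X_w$.
\end{lemma}

\begin{proof}
Let $x\in X_w$. Then $\norm{Q_vx}\le\norm x$ for all $v$, with equality for $v=w$. In a disjoint family at most one branch contains $w$. By Lemma~\ref{lem:local}, at most one of the vectors $\Delta_{b_i,v_i}x$ is non-zero, and its norm is at most $2\norm x$. Thus $\abs x=\norm x$.

It follows that $\abs{\,\cdot\,}$ is a finite seminorm on $V$. It is invariant by \eqref{eq:equiv}. Finally, let $y\neq0$. The support of $y$ is finite and the tree has no directed cycles, so the support contains a vertex $v$ that cannot be reached by a directed path from any other vertex of the support. Then $Q_vy=y_v\ne0$.
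\end{proof}

\subsection*{The averaging estimate}

On the kernel of $Q_o$, the action of $G$ is dominated by the regular representation.

\begin{proposition}\label{prop:avg}
For all $a\in\K[G]$ and $y\in V$ we have
\[
\abs{a(\Id-Q_o)y}\le\sqrt5\,\kappa(a)\,\abs y .
\]
\end{proposition}

\begin{proof}
For a branch $H$ at $o$ define a seminorm on $V$ by
\[
n_H(y)=\sup\Big(\sum_i\norm{\Delta_{b_i,v_i}y}^2\Big)^{1/2},
\]
where the supremum runs over the disjoint families with $H(b_i,v_i)\subseteq H$ for all $i$. Put $\nu(y)=(\sum_Hn_H(y)^2)^{1/2}$.

Disjoint families inside finitely many distinct branches at $o$ combine to one disjoint family. Hence $\nu(y)\le2\abs y$. By Lemma~\ref{lem:local} each $n_H$ vanishes on $X_o$. By \eqref{eq:equiv} we have $n_H(gy)=n_{g^{-1}H}(y)$ for $g\in G$. Therefore $z=a(\Id-Q_o)y$ satisfies
\[
n_H(z)\le\sum_g\abs{a_g}\,n_{g^{-1}H}(y).
\]
Since $G$ acts freely on the branches at $o$, its permutation representation on the $\ell^2$-space over this set is a multiple of $\lambda$. It follows that
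\begin{equation}\label{eq:nu}
\nu(z)\le\kappa(a)\,\nu(y)\le2\,\kappa(a)\,\abs y .
\end{equation}

It remains to bound $\abs z$ by $\nu(z)$. The group $G$ commutes with $Q_o$, so $Q_oz=0$. For $v\neq o$ we thus have
\[
\norm{Q_vz}=\norm{\Delta_{o,v}z}\le n_{H(o,v)}(z)\le\nu(z).
\]
Now let $(b_i,v_i)$ be a disjoint family. Each $H(b_i,v_i)$ that avoids $o$ is connected and hence lies in a single branch at $o$. These pairs together contribute at most $\nu(z)^2$ to $\sum_i\norm{\Delta_{b_i,v_i}z}^2$. At most one $H(b_i,v_i)$ contains $o$, and it contributes at most
\[
(\norm{Q_{v_i}z}+\norm{Q_{b_i}z})^2\le4\nu(z)^2 .
\]
Hence $\abs z\le\frac{\sqrt5}2\nu(z)$, and \eqref{eq:nu} completes the proof.
\end{proof}

\section{An invariant unit ball}\label{sec:ball}

\begin{definition}
An operator on $V$ is \emph{admissible at $o$} if it has the form $SQ_o+a(\Id-Q_o)$, where $S$ is a contraction on $X_o$ and $a\in\K[G]$ satisfies $\kappa(a)\le1/18$. Its conjugate by $\gamma\in\Gamma$ is called \emph{admissible at $\gamma o$}.
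\end{definition}

Note that $\sqrt5/18<1/8$. By Proposition~\ref{prop:avg} and the invariance of $\abs{\,\cdot\,}$, an operator $D$ that is admissible at $w$ can be written as
\begin{equation}\label{eq:adm}
D=SQ_w+R,\qquad R=a(\Id-Q_w),\qquad \abs{Ry}\le\tfrac18\abs y\quad(y\in V).
\end{equation}
Here $S$ is a contraction on $X_w$, and $a$ is a linear combination of elements of the stabilizer of $w$.

\subsection*{Main ideas}

We need a $\Gamma$-invariant norm that extends the norm of $X_o$ and makes every admissible operator contractive. For $\abs{\,\cdot\,}$, formula \eqref{eq:adm} only gives the bound $9/8$, because the remainder $Ry$ adds to the main term $SQ_wy$.

The directions of the edges remove this loss. A vector at $v$ is visible to $Q_w$ only if there is a directed path from $v$ to $w$. In that case the remainder lies on $w$ and on branches whose connecting edges point towards $w$. No projection $Q_{w'}$ sees both this remainder and the main term at $w$. We may therefore put their sum into the unit ball.

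To obtain property (d) we also allow remainders on outgoing branches. Their permitted size depends on how far the norm of the label is from $1$.

\subsection*{The ball}

Let $H$ be a branch at $v$. If the edge joining $v$ to $H$ points away from $v$ and has label $T$, we say that $H$ has \emph{outflow} $\norm T$. If the edge points towards $v$, the outflow is $0$.

For $r\in[\frac12,1)$ let $N_v(r)$ be the space of all $z\in V$ such that $Q_vz=0$ and $z$ vanishes on every branch at $v$ with outflow greater than $r$. Then $\gamma N_v(r)=N_{\gamma v}(r)$ for all $\gamma\in\Gamma$. Define
\begin{align*}
A&=\bigcup_v\ \bigcup_{1/2\le r<1}\Big\{x+z:\ x\in X_v,\ \norm x\le1,\ z\in N_v(r),\ \abs z\le\frac{1-r}2\Big\},\\
B&=\Big\{y\in V:\abs y\le\frac12\Big\},\\
K&=\conv(A\cup B).
\end{align*}
The sets $A$ and $B$ are balanced and $\Gamma$-invariant. Hence $K$ is absolutely convex and $\Gamma$-invariant, and
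\begin{equation}\label{eq:sandwich}
\{y:\abs y\le\tfrac12\}\subseteq K\subseteq\{y:\abs y\le\tfrac54\}.
\end{equation}

\begin{proposition}\label{prop:ball}
Let $w$ be a vertex, let $D$ be admissible at $w$, and let $y\in K$. Then $\norm{Q_wy}\le1$ and $Dy\in K$.
\end{proposition}

\begin{proof}
Write $D=SQ_w+R$ as in \eqref{eq:adm}. By convexity it suffices to treat $y\in B$ and $y\in A$.

If $y\in B$, then $\norm{Q_wy}\le\frac12$. Thus $SQ_wy\in\frac12A$ and $Ry\in\frac18B$, which gives
\begin{equation}\label{eq:DB}
DB\subseteq K .
\end{equation}

Now let $y=x+z\in A$, with $v$ and $r$ as in the definition of $A$. Then $\abs z\le\frac14$ and $\abs y\le\frac54$, so $\abs{Ry}\le\frac14$. We distinguish four cases.

\smallskip
\emph{Case 1: $w=v$.} Here $Q_wy=x$ and $Dy=Sx+Rz$. The vector $Rz=az$ lies in $N_v(r)$, because the stabilizer of $v$ preserves this space. Moreover $\abs{Rz}\le\abs z$. Hence $Dy\in A$.

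\smallskip
\emph{Case 2: $w\ne v$ and there is no directed path from $v$ to $w$.} Then $Q_wx=0$, so $\norm{Q_wy}\le\abs z\le\frac14$. It follows that $\abs{Dy}\le\frac14+\frac14$, that is, $Dy\in B$.

\smallskip
In the remaining two cases $w\ne v$ and there is a directed path from $v$ to $w$. Its last edge points towards $w$, so the branch $H(w,v)$ at $w$ has outflow $0$. If a vector $y'$ is supported in $H(w,v)$, then $(\Id-Q_w)y'\in N_w(\frac12)$. Since the stabilizer of $w$ preserves this space, we obtain
\begin{equation}\label{eq:upstream}
Ry'\in N_w(\tfrac12)\qquad\text{whenever } y' \text{ is supported in } H(w,v).
\end{equation}

\smallskip
\emph{Case 3: the branch $H(v,w)$ has outflow greater than $r$.} Then $y$ vanishes on $H(v,w)$. Lemma~\ref{lem:local} gives $Q_wy=\Phi_{wv}Q_vy=\Phi_{wv}x$, so $\norm{Q_wy}\le1$. Every vertex outside $H(v,w)$ belongs to $H(w,v)$. By \eqref{eq:upstream} we therefore have $Ry\in N_w(\frac12)$. As $\abs{Ry}\le\frac14$, the vector $Dy=SQ_wy+Ry$ lies in $A$.

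\smallskip
\emph{Case 4: the branch $H(v,w)$ has outflow at most $r$.} The operator on the first edge of the path has norm at most $r$, so $\norm{Q_wx}\le r$. Hence
\[
\norm{Q_wy}\le r+\frac{1-r}2\le1 .
\]
By \eqref{eq:upstream} we have $Rx\in N_w(\frac12)$, and $\abs{Rx}\le\frac18\le\frac r4$. Thus $Dx=SQ_wx+Rx\in rA$. On the other hand $z\in(1-r)B$, so $Dz\in(1-r)K$ by \eqref{eq:DB}. Consequently $Dy\in rK+(1-r)K=K$.
\end{proof}

\subsection*{The proof of Theorem~\ref{thm:ext}}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
By \eqref{eq:sandwich} the Minkowski functional of $K$ is a norm on $V$. Let $Y$ be the completion of $V$ in this norm. Since $K$ is invariant, $\Gamma$ acts on $Y$.

The inclusion $J\colon X=X_o\to Y$ is contractive because $A$ contains the unit ball of $X_o$. By Proposition~\ref{prop:ball}, $Q_o$ extends to a contraction $Q\colon Y\to X$. Properties (a) and (b) follow from Construction~\ref{constr:V} and \eqref{eq:equiv}.

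Proposition~\ref{prop:ball} also shows that every operator admissible at $o$ is contractive. This is (c) in the case $\max\{\norm S,18\kappa(a)\}\le1$, and the general case follows by scaling.

To prove (d), let $\norm{f\circ J}=\norm f$ and let $z\in V$ with $Q_oz=0$. The support of $z$ meets only finitely many branches at $o$, and each of them has outflow less than $1$. Hence $z\in N_o(r)$ for some $r\in[\frac12,1)$. Choose $\delta>0$ with $\delta\abs z\le(1-r)/2$. Then $x+\delta z\in A$ for all $x$ in the unit ball of $X_o$, so
\[
\norm f\ge\norm{f\circ J}+\delta\,\abs{f(z)} .
\]
Thus $f(z)=0$. This shows that $f=f\circ JQ$ on $V$, and by density on $Y$.
\end{proof}

\section{Application to the Russo--Dye problem}\label{sec:iteration}

Let $Z$ be a Banach space and let $\mu=\m^+$ be the successor cardinal of $\m$. Every set of at most $\m$ ordinals below $\mu$ has an upper bound below $\mu$.

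\subsection*{A transfinite chain}

\begin{construction}\label{constr:chain}
We define increasing chains of Banach spaces $X_\alpha$ and of groups $G_\alpha$, for $\alpha\le\mu$, together with actions of $G_\alpha$ on $X_\alpha$ that extend one another. We also define contractive projections $P_\alpha^\beta\colon X_\beta\to X_\alpha$ with $P_\alpha^\beta P_\beta^{\beta'}=P_\alpha^{\beta'}$ for $\alpha\le\beta\le\beta'$.

Let $X_0=Z$ and let $G_0$ be trivial. Given $X_\beta$ and $G_\beta$, let $G_\beta'$ be the free product of $G_\beta$ with the free group on generators $s_{\beta,1},s_{\beta,2},\dots$. Let these generators act as the identity on $X_\beta$. Apply Theorem~\ref{thm:ext} to the action of $G_\beta'$ on $X_\beta$, identify $X_\beta$ with its image under $J$, and set
\[
X_{\beta+1}=Y,\qquad G_{\beta+1}=\Gamma,\qquad P_\alpha^{\beta+1}=P_\alpha^\beta Q\quad(\alpha\le\beta).
\]
At a limit ordinal $\beta$, let $G_\beta$ be the union of the earlier groups and let $X_\beta$ be the completion of the union of the earlier spaces. The actions and projections extend by continuity.
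\end{construction}

Put $X=X_\mu$ and $P_\alpha=P_\alpha^\mu$. Since $\mu$ has uncountable cofinality, the union $\bigcup_{\alpha<\mu}X_\alpha$ is already complete and therefore equals $X$. The space $Z$ is the range of the contractive projection $P_0$.

\begin{lemma}\label{lem:proj}
For $\alpha<\mu$ and $N\in\N$, the mean $M=\frac1N\sum_{k=1}^Ns_{\alpha,k}$ satisfies
\[
\norm{M-P_\alpha}_{\calL(X)}\le\frac{36}{\sqrt N}.
\]
\end{lemma}

\begin{proof}
For $\alpha\le\beta\le\mu$ let $S_\beta$ be the operator $M-P_\alpha^\beta$ on $X_\beta$. We prove $\norm{S_\beta}\le36/\sqrt N$ by induction on $\beta$. We have $S_\alpha=0$, and the estimate passes to limit ordinals by density.

For the successor step, let $J$ and $Q$ be the maps used to construct $X_{\beta+1}$. By Theorem~\ref{thm:ext}(a),
\[
S_{\beta+1}=JS_\beta Q+M(\Id-JQ).
\]
The elements $s_{\alpha,1},\dots,s_{\alpha,N}$ freely generate a subgroup of $G_\beta'$, so $\kappa(M)\le2/\sqrt N$ by Proposition~\ref{prop:free}. Theorem~\ref{thm:ext}(c) now yields
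\[
\norm{S_{\beta+1}}\le\max\Big\{\norm{S_\beta},\frac{36}{\sqrt N}\Big\}=\frac{36}{\sqrt N}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:dual}
For every $f\in X^*$ there is $\alpha<\mu$ such that $f=f\circ P_{\alpha'}$ for all $\alpha'\ge\alpha$.
\end{lemma}

\begin{proof}
Choose vectors $x_n$ in the unit ball with $\abs{f(x_n)}\to\norm f$. They all lie in one space $X_\alpha$ with $\alpha<\mu$. Hence $\norm{f|_{X_\beta}}=\norm f$ for all $\beta\ge\alpha$. By Theorem~\ref{thm:ext}(d) we have $f=f\circ P_\beta$ on $X_{\beta+1}$ whenever $\alpha\le\beta<\mu$.

Induction on $\beta$, using density at limit ordinals, shows that $f=f\circ P_\alpha$ on every $X_\beta$, and thus on $X$. The assertion for $\alpha'\ge\alpha$ follows from $P_\alpha P_{\alpha'}=P_\alpha$.
\end{proof}

\begin{proposition}\label{prop:corner}
Let $T\in\calL(X)$ be a contraction with $T=P_\alpha TP_\alpha$ for some $\alpha<\mu$, and let $N\in\N$. Then there is a mean $C$ of $N^2$ surjective isometries with $\norm{T-C}\le73/\sqrt N$.
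\end{proposition}

\begin{proof}
The operator $T'=(1-N^{-1/2})T$ has norm less than $1$. Apply Theorem~\ref{thm:ext}(b) to its restriction to $X_\alpha$. This gives $u\in G_{\alpha+1}$ with $P_\alpha uP_\alpha=T'$. With $M$ as in Lemma~\ref{lem:proj}, put
\[
C=MuM=\frac1{N^2}\sum_{k,l=1}^Ns_{\alpha,k}\,u\,s_{\alpha,l}.
\]
Then \eqref{eq:idea} gives
\[
\norm{T-C}\le\norm{T-T'}+2\norm{P_\alpha-M}\le\frac{1+72}{\sqrt N}.\qedhere
\]
\end{proof}

\subsection*{The proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $T$ be a contraction whose range has density at most $\m$. By the Hahn--Banach theorem there is a set $F\subseteq X^*$ of cardinality at most $\m$ that separates the points of this range.

For all sufficiently large $\alpha<\mu$, the range of $T$ is contained in $X_\alpha$, so $T=P_\alpha T$. By Lemma~\ref{lem:dual} we can also arrange that $f\circ T=f\circ TP_\alpha$ for all $f\in F$. Since $F$ separates the points of the range, this means $T=TP_\alpha$. Proposition~\ref{prop:corner} now applies.
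\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Using Lemma~\ref{lem:dual}, choose $\alpha<\mu$ so large that $P_\alpha$ fixes $E$ and $TE$ pointwise and $P_\alpha^*$ fixes $F$ and $T^*F$ pointwise. The contraction $T_0=P_\alpha TP_\alpha$ agrees with $T$ on $E$, and $T_0^*$ agrees with $T^*$ on $F$. Apply Proposition~\ref{prop:corner} to $T_0$.
\end{proof}

\section{Outlook}\label{sec:outlook}

The isometries constructed above do not suffice to approximate all contractions in norm. The errors in Lemma~\ref{lem:proj} already show this.

\begin{remark}
Let $Z\neq\{0\}$, $\alpha<\mu$ and $N>36^2$. With $M$ as in Lemma~\ref{lem:proj}, the operator $D=\frac{\sqrt N}{36}(M-P_\alpha)$ is a contraction. We claim that it has positive distance from the convex hull of $G_\mu$.

Let $C$ be a convex combination of elements of $G_\mu$. These lie in some $G_\beta$ with $\alpha<\beta<\mu$. Let $u\in G_{\beta+1}$ be the generator that belongs to the zero operator on $X_\beta$. Choose $x\in Z$ and $f\in X^*$ of norm one with $f(x)=1$, and put
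\[
\tau(T)=f(P_\beta u^{-1}Tux)\qquad(T\in\calL(X)).
\]
Then $\norm\tau=\tau(\Id)=1$. For $g\in G_\beta\setminus\{1\}$, the geodesic from $u^{-1}guo$ to $o$ consists of two edges with label $0$, so $\tau(g)=0$. Moreover $P_\alpha ux=0$. Hence
\[
\sum_{k=1}^N\tau(s_{\alpha,k}^{-1}D)=\frac{\sqrt N}{36}\qquad\text{and}\qquad\sum_{k=1}^N\tau(s_{\alpha,k}^{-1}C)\le1 .
\]
It follows that $\norm{D-C}\ge N^{-1}(\sqrt N/36-1)>0$.
\end{remark}

A counterexample to the original problem along these lines would therefore need further isometries that approximate such error operators. We do not know how to add them while keeping an estimate like Theorem~\ref{thm:ext}(c).

Our proof of Lemma~\ref{lem:dual} needs a chain of uncountable cofinality. This leaves the following question.

\begin{openproblem}
Is there a separable Banach space, not a Hilbert space, on which every compact contraction satisfies \eqref{eq:RD}?
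\end{openproblem}

\appendix

\section{Two facts about free products}\label{app}

Both statements are classical; see \cite{Serre} for the first and \cite{Kesten,Haagerup} for the second. We include the short proofs.

\begin{proposition}\label{prop:tree}
The graph defined in Section~\ref{sec:tree} is a tree.
\end{proposition}

\begin{proof}
The edges incident to $\gamma o$ are $(\gamma g,T)$ and $(\gamma gu_T^{-1},T)$, where $g\in G$ and $T\in\calT$. Their other endpoints are $\gamma gu_To$ and $\gamma gu_T^{-1}o$, respectively. Walks starting at $o$ therefore correspond to words
\[
g_1u_{T_1}^{\varepsilon_1}g_2u_{T_2}^{\varepsilon_2}\cdots g_nu_{T_n}^{\varepsilon_n}\qquad(g_i\in G,\ \varepsilon_i=\pm1).
\]
The walk backtracks if and only if, for some $i$, we have $g_{i+1}=1$, $T_{i+1}=T_i$ and $\varepsilon_{i+1}=-\varepsilon_i$. By the normal form theorem for free products, each coset in $\Gamma/G$ is represented by exactly one word for which this does not happen. So each vertex is reached from $o$ by exactly one walk without backtracking.
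\end{proof}

\begin{proposition}\label{prop:free}
If $s_1,\dots,s_N$ freely generate a subgroup of a group $G$, then $\kappa(s_1+\dots+s_N)\le2\sqrt N$.
\end{proposition}

\begin{proof}
The restriction of $\lambda$ to a subgroup is a multiple of the regular representation of that subgroup. We may thus assume that $G$ is free on $s_1,\dots,s_N$.

Let $E_k$ be the orthogonal projection of $\ell^2(G)$ onto the closed span of the reduced words that begin with $s_k^{-1}$. The range of $\lambda(s_k)(\Id-E_k)$ is spanned by words that begin with $s_k$, so these ranges are mutually orthogonal. Hence
\[
\Big\lVert\sum_k\lambda(s_k)(\Id-E_k)\Big\rVert\le\sqrt N .
\]
The projections $E_k$ are mutually orthogonal as well. For $\xi\in\ell^2(G)$ the Cauchy--Schwarz inequality therefore gives
\[
\Big\lVert\sum_k\lambda(s_k)E_k\xi\Big\rVert\le\sum_k\norm{E_k\xi}\le\sqrt N\,\norm\xi .
\]
Adding the two estimates proves the claim.
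\end{proof}

\end{document}
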